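\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\stab}{\mathrm{s}}
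\newcommand{\IE}{\mathit{IE}}
\newcommand{\IH}{\mathit{IH}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}

\title[Stringy $E$-functions of moduli of vector bundles]{A multiple cover formula for the stringy $E$-functions of moduli spaces of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M(r,d)$ be the moduli space of semistable vector bundles of rank $r$ and degree $d$ on a curve of genus $g \geq 2$. We compute its stringy $E$-function for all $r$ and $d$. Kiem and Li did this in rank $2$. The answer is a multiple cover formula in the intersection cohomology of the spaces $M(r/m,d/m)$. We also decide when the stringy $E$-function is a polynomial, show that the stringy Euler number for trivial determinant is $\varphi(r)r^{2g-2}$, and find the minimal log discrepancy at every point.
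\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C$ be a smooth connected projective complex curve of genus $g \geq 2$. Let $M(r,d)$ be the moduli space of semistable bundles of rank $r$ and degree $d$ on $C$, and let $\SU(r,\xi) \subset M(r,d)$ be the locus of bundles with determinant $\xi$. When $r$ and $d$ are coprime these varieties are smooth, and their Betti numbers were found by counting bundles over finite fields \cite{HN, DR, Zagier}. In general they have canonical Gorenstein singularities \cite{Boutot, DN}, and there are two standard replacements for the Hodge polynomial. One comes from intersection cohomology. It was studied by Kirwan \cite{Kirwan} and computed in all ranks by Mozgovoy and Reineke \cite{MR}. The other is Batyrev's \emph{stringy $E$-function} \cite{Batyrev}, which is built from the strata and discrepancies of a log resolution.

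Much less is known about the second invariant. Kiem computed it for $\SU(2,\cO_C)$ in genus $3$ \cite{Kiem}, and Kiem and Li did so in every genus \cite{KL}, through a detailed study of Kirwan's desingularization. Their formula gives the stringy Euler number $4^{g-1}$. It agrees with the intersection cohomology polynomial when $g$ is even, and it is not a polynomial when $g$ is odd. The desingularization becomes far more complicated as the rank grows, and to our knowledge no singular case with $r \geq 3$ has been computed. This leaves two problems:
\begin{enumerate}
\item to compute the stringy $E$-functions of $M(r,d)$ and $\SU(r,\xi)$ in arbitrary rank and degree, and
\item to find their relation with intersection cohomology, including the role of the parity of $g$.
\end{enumerate}

Theorems \ref{thmCover} and \ref{thmClosed} solve both. The proof uses no explicit resolution. We write the stringy invariant as the volume of a space of arcs and move the integral to the smooth stack of bundles. An arc may have many lifts to the stack, and it may lift only after twisting by a division algebra. We show that the lifts are the vertices of a finite complex of Euler characteristic one. Each division algebra then contributes a weighted count of bundles over a finite field.

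\begin{remark}
The method has several predecessors. Twisted arcs were used for finite quotients by Denef and Loeser \cite{DL}. Satriano and Usatine proved a change of variables formula between a singular variety and a smooth Artin stack over it \cite{SU1}, and later gave a general stack-theoretic expression for stringy Hodge numbers \cite{SU2}. We prove directly the comparison of measures that we need. The closest work is that of Groechenig, Wyss, and Ziegler \cite{GWZ}, which follows Carocci, Orecchia, and Wyss \cite{COW}. They express $p$-adic integrals on quotients through twisted points, and they show that the integral of the Hasse invariant of a natural gerbe computes BPS invariants. The stringy invariant is the integral of the constant function, and it takes a different value in general. The weight we attach to a bundle is Joyce's Hall algebra logarithm \cite{Joyce}.
\end{remark}

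\subsection{Conventions}

We fix $r \geq 1$ and $d \in \Z$, and set
\[
	n = \gcd(r,d), \qquad \mu = d/r, \qquad M = M(r,d), \qquad \delta = \dim M = (g-1)r^2+1.
\]
The letter $s$ denotes a positive integer with $s\mu \in \Z$, and $\cM_s$ is the stack of semistable bundles of rank $s$ and slope $\mu$. We write $J$ for the Jacobian of $C$ and $\varphi$ for Euler's totient function.

The Hodge--Deligne polynomial of a variety $X$ is $E(X) \in \Z[u,v]$, with signs such that $E(J) = (1-u)^g(1-v)^g$. We put $\bL = uv$ and $E([X/\GL_N]) = E(X)/E(\GL_N)$. For projective $X$ we put $\IE(X) = \sum (-1)^{i+j}\dim \IH^{i,j}(X)u^iv^j$. The Adams operation $\psi_m$ is the substitution $u \mapsto u^m$, $v \mapsto v^m$, $\bL^{1/2} \mapsto \bL^{m/2}$.

\subsection{The multiple cover formula}

The parity of the genus enters only through the integer
\[
	n' = \begin{cases} n/2 & \text{if $n$ is even and $(g-1)r/n$ is odd,} \\ n & \text{otherwise.} \end{cases}
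\]

\begin{theorem}\label{thmCover}
For all $g \geq 2$, $r \geq 1$, $d \in \Z$, and $\xi \in \Pic^d(C)$, the following hold.
\begin{enumerate}[(a)]
\item\label{partCover} We have
\[
	E_\st(M(r,d)) = \sum_{m \mid n'} \bL^{\frac{(g-1)r^2(m-1)}{2m}}\, \frac{\bL-1}{\bL^m-1}\, \psi_m\, \IE\big(M(r/m,d/m)\big).
\]
\item\label{partDet} We have $E_\st(\SU(r,\xi)) = E_\st(M(r,d))/E(J)$.
\end{enumerate}
\end{theorem}

We deduce part (\ref{partCover}) from a formula that involves only the stacks $\cM_s$. Define $\lambda_s$ by
\begin{equation}\label{eqLambda}
	\sum_s \lambda_s z^s = \log\Big(1 + \sum_s \bL^{-(g-1)s^2/2}E(\cM_s)z^s\Big).
\end{equation}

\begin{theorem}\label{thmClosed}
We have
\[
	E_\st(M(r,d)) = (\bL-1)\,\bL^{(g-1)r^2/2} \sum_{e \mid n} \frac{\varphi(e)}{e}\, \psi_e(\lambda_{r/e}).
\]
\end{theorem}

This formula is fully explicit. Put $P(x) = (1-ux)^g(1-vx)^g$ and
\[
	B_c = \frac{P(1)}{\bL-1}\prod_{i=1}^{c-1}\frac{P(\bL^i)}{(1-\bL^i)(1-\bL^{i+1})}.
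\]
Zagier's solution of the Harder--Narasimhan recursion (\cite{Zagier}; see \cite{MR} for the Hodge version) reads
\begin{equation}\label{eqZagier}
	E(\cM_s) = \sum_{c_1+\dots+c_l = s} \bL^{(g-1)\sum_{i<j}c_ic_j} \prod_{i=1}^{l-1}\frac{\bL^{(c_i+c_{i+1})\{(c_1+\dots+c_i)\mu\}}}{1-\bL^{c_i+c_{i+1}}} \prod_{i=1}^l B_{c_i},
\end{equation}
where the $c_i$ are positive integers and $\{\cdot\}$ is the fractional part.

\begin{example}
In rank $2$, Theorems \ref{thmCover}(\ref{partDet}) and \ref{thmClosed} give
\[
	E_\st(\SU(2,\cO_C)) = \frac{P(\bL)-\bL^{g+1}P(1)}{(1-\bL)(1-\bL^2)} - \frac{\bL^{g-1}}{2}\left(\frac{P(1)}{1-\bL}-\frac{P(-1)}{1+\bL}\right),
\]
which is the formula of \cite{KL}. In rank $3$ we obtain, for every genus,
\[
	E_\st(\SU(3,\cO_C)) = \frac{\IE(M(3,0))}{E(J)} + \bL^{3g-3}\,\frac{(1+u+u^2)^g(1+v+v^2)^g}{1+\bL+\bL^2}.
\]
\end{example}

\subsection{Applications to stringy invariants and discrepancies}

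Batyrev defines stringy Hodge numbers when $E_\st$ is a polynomial. The stringy Euler number $e_\st$, which is the value of $E_\st$ at $u=v=1$, is always defined.

\begin{corollary}\label{corPolynomial}
The functions $E_\st(M(r,d))$ and $E_\st(\SU(r,\xi))$ are polynomials exactly when $n = 1$, or $n=2$ and $(g-1)r/2$ is odd. In these cases the stringy Hodge numbers of $M(r,d)$ equal its intersection Hodge numbers.
\end{corollary}

\begin{corollary}\label{corEuler}
We have $e_\st(\SU(r,\xi)) = \varphi(r)\,r^{2g-2}$ if $r \mid d$, and $e_\st(\SU(r,\xi)) = 0$ otherwise.
\end{corollary}

Our computation is local on $M$, so it also gives information about each singularity. Recall that $\mld_x(M)$ is the least log discrepancy of a divisor over $M$ with center the closed point $x$.

\begin{theorem}\label{thmMld}
Let $x \in M$ be the class of $F_1 \oplus \dots \oplus F_\ell$, where $F_j$ is stable of rank $r_j$ and slope $\mu$. The $F_j$ need not be distinct. Then
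\[
	\mld_x(M) = \frac{g-1}{2}\Big(r^2 + \sum_{j=1}^\ell r_j^2\Big) + \ell.
\]
\end{theorem}

\section{Stringy invariants and volumes}\label{secSetup}

In this section we present $M$ as a quotient and explain the passage to finite fields. When $g=r=2$ and $d$ is even, $M$ is smooth. We treat that case in Remark \ref{remException} and exclude it until then.

\subsection{The quotient presentation}

After tensoring with a line bundle we may assume $\mu > 2g-1$. Then every semistable bundle of slope $\mu$ is globally generated and has vanishing $H^1$. Put $N_s = s(\mu+1-g)$. Let $R_s$ be the open subscheme of the Quot scheme that parametrizes quotients $\cO_C^{N_s} \to F$ which are bijective on global sections, with $F$ semistable of rank $s$ and slope $\mu$. It is smooth and quasi-projective, and $\cM_s = [R_s/\GL_{N_s}]$.

Write $N = N_r$, $R = R_r$, $G = \PGL_N$, and $\fg = \operatorname{Lie} G$, and let $V$ be the standard representation of $\GL_N$. The quotient map $\pi\colon R \to M$ is a $G$-torsor over the smooth open locus $M^\stab$ of stable bundles. At a point $z = [V \otimes \cO_C \to F]$ there is an exact sequence
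\begin{equation}\label{eqTangent}
	0 \to \End(F) \to \End(V) \to T_zR \to \Ext^1(F,F) \to 0,
\end{equation}
equivariant for the stabilizer of $z$. See \cite{HL} for these facts.

Extensions of semistable bundles of slope $\mu$ and ranks $s$ and $r-s$ form a stack of dimension $(g-1)(r^2-s(r-s))$. So the complement of $\pi^{-1}(M^\stab)$ in $R$ is empty or has codimension at least $(g-1)(r-1) \geq 2$. Since $\omega_M$ is a line bundle, the isomorphism given by the torsor structure extends to an isomorphism
\begin{equation}\label{eqCanonical}
	\omega_R \cong \pi^*\omega_M \otimes \det \fg^\vee
\end{equation}
on all of $R$.

Choose a log resolution $h\colon Y \to M$ that is an isomorphism over $M^\stab$, and write $K_Y = h^*K_M + \sum_i (a_i-1)Y_i$. Let $Y_I^\circ$ be the set of points that lie on $Y_i$ exactly for $i \in I$. By definition,
\begin{equation}\label{eqBatyrev}
	E_\st(M) = \sum_I E(Y_I^\circ)\prod_{i \in I}\frac{\bL-1}{\bL^{a_i}-1}.
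\end{equation}
The fibers $\SU(r,\xi)$ of $\det\colon M \to \Pic^d(C)$ are all isomorphic, so we may take $\xi$ general. By generic smoothness and adjunction, $h$ then restricts to a log resolution of $\SU(r,\xi)$ with the same numbers $a_i$. Thus $E_\st(\SU(r,\xi))$ is given by \eqref{eqBatyrev} with $Y_I^\circ \cap h^{-1}(\SU(r,\xi))$ in place of $Y_I^\circ$.

\subsection{Reduction to finite fields}

Choose a finitely generated subring $S \subset \C$ that contains $1/N!$ and the $N$th roots of unity, and over which all the data above are defined. For $R_s$ we take the corresponding open subscheme of the relative Quot scheme. After enlarging $S$, the following hold in every fiber:
\begin{itemize}
\item $M$ is projective, $R$ and $M^\stab$ are smooth, and $\pi^{-1}(M^\stab)$ is dense in $R$;
\item $\pi$ is $G$-invariant, commutes with $\det$, and is a $G$-torsor over $M^\stab$;
\item the line bundle $\omega_M$ extends $\omega_{M^\stab}$ and satisfies \eqref{eqCanonical};
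\item $h$ is a log resolution as above, with the same numbers $a_i$.
\end{itemize}

From now on $k$ is a finite field with $q$ elements, equipped with a homomorphism $S \to k$, and $k_e$ is its extension of degree $e$. We use the same letters for the fibers over $k$. For $x \in M(k)$ put
\[
	\#_\st(x) = \sum_I \big|(Y_I^\circ \cap h^{-1}(x))(k)\big| \prod_{i \in I}\frac{q-1}{q^{a_i}-1}.
\]

Let $O = k[[t]]$ and $K = k((t))$, with $|t| = q^{-1}$ and $\vol(O) = 1$. Every $y \in M^\stab(K)$ extends to an arc in $M(O)$. Let $M^\stab(K)_x$ be the set of those $y$ whose arc is centered at $x$. On this set, a generator of $\omega_M$ at $x$ defines a measure that does not depend on the generator. The following formula is standard; compare \cite{Ito}.

\begin{lemma}\label{lemVolume}
We have $\#_\st(x) = q^{\delta}\vol(M^\stab(K)_x)$.
\end{lemma}

\begin{proof}
The map $h$ identifies $M^\stab(K)$ with the complement of a null set in $Y(O)$. The arcs centered at a point of $Y_I^\circ(k)$ form a polydisc $(tO)^\delta$, on which the measure has density $\prod_{i \in I}|y_i|^{a_i-1}$. Finally, $\int_{tO}|y|^{a-1}\,dy = q^{-1}(q-1)/(q^a-1)$.
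\end{proof}

To return to Hodge theory we use a theorem of Katz \cite{Katz}. It says that if a $\Z$-linear combination of separated finite type $S$-schemes has point count zero for every homomorphism from $S$ to a finite field, then its complex fiber has $E$-polynomial zero.

\begin{remark}\label{remKatz}
Katz's theorem also applies to counts over $k_e$. For a quasi-projective $S$-scheme $X$ and $e \leq N$, Newton's identities give an integer polynomial in the symmetric powers of $X$ whose count over $k$ is $|X(k_e)|$. Its $E$-polynomial is $\psi_eE(X)$, by the formula for $E$-polynomials of symmetric powers \cite{Cheah}. So consider a polynomial identity among $q$ and numbers $|X(k_e)|$ that holds for all $k$. It remains true after replacing $q$ by $\bL$ and each $|X(k_e)|$ by $\psi_eE(X)$.
\end{remark}

\section{Semistable models}\label{secModels}

This section concerns the different ways of extending a semistable bundle from $C_K$ to $C_O$. We regard a bundle on $C_K$ as a quasi-coherent sheaf on $C_O$.

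\begin{definition}
Let $\cE$ be a semistable bundle of slope $\mu$ on $C_K$. A \emph{model} of $\cE$ is a coherent subsheaf $\Lambda \subset \cE$ on $C_O$ such that $\Lambda[1/t] = \cE$ and $\Lambda/t\Lambda$ is a semistable bundle on $C$.
\end{definition}

A model is a vector bundle on $C_O$. As $\mu > 2g-1$, it has vanishing $H^1$ and is generated by the lattice $H^0(\Lambda) \subset H^0(\cE)$. In particular it is determined by that lattice.

\begin{definition}
Let $F \neq 0$ be a semistable bundle of slope $\mu$ on $C_{k_e}$. A \emph{flag of length $l$} is a chain $F = F^0 \supsetneq \dots \supsetneq F^l = 0$ whose successive quotients are semistable of slope $\mu$. There are finitely many flags, since $k_e$ is finite. Put
\[
	\epsilon(F) = \sum_{l \geq 1}\frac{(-1)^{l-1}}{l}\,\#\{\text{flags of length $l$ in $F$}\}.
\]
\end{definition}

The next theorem shows that $\epsilon$ compensates exactly for the non-uniqueness of models.

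\begin{theorem}\label{thmModels}
Let $D$ be a central division algebra of index $e$ over $K$, with maximal order $O_D$, uniformizer $\Pi$, and residue field $k_e$. Let $\cE \neq 0$ be a semistable bundle of slope $\mu$ on $C_K$ with a right action of $D$, and let $\cL$ be the set of its $O_D$-stable models.
\begin{enumerate}[(a)]
\item The set $\cL$ is nonempty. For $\Lambda \in \cL$, the quotient $\Lambda/\Lambda\Pi$ is a semistable bundle of slope $\mu$ on $C_{k_e}$.
\item If $\cL/\Pi^\Z$ is finite, then $\sum_{\Lambda \in \cL/\Pi^\Z}\epsilon(\Lambda/\Lambda\Pi) = 1$.
\end{enumerate}
\end{theorem}

We need one lemma. For a coherent sheaf $T$ on $C_O$ killed by a power of $t$, let $\rk T$ be its length at the generic point of $C$, and put $\vartheta(T) = \chi(T) - (\mu+1-g)\rk T$. Let $\cA$ be the category of those $T$ with $\vartheta(T) = 0$ and $\vartheta(T') \leq 0$ for all subsheaves $T' \subset T$. Since $\vartheta$ is additive, $\cA$ is closed under kernels, cokernels, and extensions. Its nonzero objects killed by $t$ are the semistable bundles of slope $\mu$ on $C$.

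\begin{lemma}\label{lemModels}
Let $\Lambda$ be a model of $\cE$.
\begin{enumerate}[(a)]
\item A coherent subsheaf $\Lambda' \subset \cE$ containing $\Lambda$ is a model if and only if $\Lambda'/\Lambda \in \cA$.
\item If $\Lambda'$ is any model, then $\Lambda+\Lambda'$ and $\Lambda \cap \Lambda'$ are models, and we have $H^0(\Lambda+\Lambda') = H^0(\Lambda)+H^0(\Lambda')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose $a$ with $t^a\Lambda' \subset \Lambda$. If $\Lambda'$ is a model, then $\Lambda'/\Lambda$ is the cokernel of the morphism $\Lambda/t^a\Lambda \to \Lambda'/t^a\Lambda'$ of $\cA$. Conversely, if $\Lambda'/\Lambda \in \cA$, then $\Lambda'/t\Lambda \in \cA$, and $\Lambda'/t\Lambda'$ is the cokernel of multiplication by $t$ on this object.

For (b), choose $a \geq 0$ with $t^a\Lambda \subset \Lambda' \subset t^{-a}\Lambda$. By (a), $\Lambda$ and $\Lambda'$ define subobjects of $t^{-a}\Lambda/t^a\Lambda$ in $\cA$. Their sum and intersection lie in $\cA$, so (a) gives the first claim. The second follows from $H^1(\Lambda \cap \Lambda') = 0$.
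\end{proof}

\begin{proof}[Proof of Theorem \ref{thmModels}]
By Langton's theorem \cite{Langton}, $\cE$ has a model $\Lambda$. The order $O_D$ is spanned over $O$ by finitely many elements of $D^\times$. So $\Lambda O_D$ is a finite sum of models and lies in $\cL$. For $\Lambda \in \cL$ we have $\Lambda\Pi \in \cL$. By Lemma \ref{lemModels}, $\Lambda/\Lambda\Pi$ is an object of $\cA$ that is killed by $t$ and carries an action of $k_e$. This proves (a).

The same lemma identifies flags of length $l$ in $\Lambda/\Lambda\Pi$ with chains
\begin{equation}\label{eqChain}
	\Lambda = \Lambda_0 \supsetneq \Lambda_1 \supsetneq \dots \supsetneq \Lambda_l = \Lambda\Pi
\end{equation}
in $\cL$. Call a nonempty totally ordered subset $\Sigma \subset \cL$ a \emph{simplex} if $\Sigma\Pi = \Sigma$, and let $l(\Sigma)$ be its number of $\Pi^\Z$-orbits. There are finitely many simplices. Giving a chain \eqref{eqChain} up to $\Pi^\Z$ is the same as giving a simplex with $l(\Sigma) = l$ and one of its $l$ orbits. Hence the sum in (b) equals $\sum_\Sigma(-1)^{l(\Sigma)-1}$.

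Fix $\Lambda^* \in \cL$. Each simplex is generated by a unique chain \eqref{eqChain} in which $\Lambda\Pi$ is the largest member of $\Sigma$ not containing $\Lambda^*$. Thus a simplex amounts to the following data:
\begin{itemize}
\item an element $\Lambda \in \cL$ with $\Lambda \supset \Lambda^*$ and $\Lambda\Pi \not\supset \Lambda^*$, and
\item a possibly empty chain $\Lambda_1 \supsetneq \dots \supsetneq \Lambda_{l-1}$ in the set $\{\Lambda' \in \cL : Z \subset \Lambda' \subsetneq \Lambda\}$, where $Z = \Lambda^*+\Lambda\Pi \in \cL$.
\end{itemize}
If $Z \neq \Lambda$, then inserting or deleting $Z$ is a sign-reversing involution on these chains, and $\Lambda$ contributes $0$. If $Z = \Lambda$, then $\Lambda = \Lambda^*+\Lambda\Pi^a$ for all $a \geq 1$, so $\Lambda = \Lambda^*$. For $\Lambda = \Lambda^*$ only the empty chain occurs, and it contributes $1$.
\end{proof}

\section{A local formula}\label{secLocal}

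We now compute $\#_\st(x)$ for every $x \in M(k)$. Let $F$ be a semistable bundle of rank $r/e$ and slope $\mu$ on $C_{k_e}$. The direct sum of its $e$ Galois conjugates defines a point $\nu(F) \in M(k)$.

\begin{theorem}\label{thmLocal}
For every $x \in M(k)$,
\[
	\#_\st(x) = (q-1)\sum_{e \mid n}\frac{\varphi(e)}{e}\, q^{\frac{(g-1)r^2(e-1)}{2e}} \sum_{\substack{F \in \cM_{r/e}(k_e) \\ \nu(F) = x}}\frac{\epsilon(F)}{|\Aut F|},
\]
where the inner sum is over isomorphism classes.
\end{theorem}

The proof partitions $M^\stab(K)$ according to the class of the $G$-torsor $\pi^{-1}(y)$. We first write down cocycles for all these classes.

\subsection{Twisted arcs}

For each $e \mid N$ fix a primitive $e$th root of unity $\zeta \in k$. Put $L = k_e((\varpi))$ with $\varpi^e = t$, and let $O_L$ be its valuation ring. The group $\Gamma = \Gal(L/K) \cong (\Z/e)^2$ has order invertible in $k$. It is generated by the Frobenius $\sigma$, which fixes $\varpi$, and by the $k_e$-automorphism $\tau\colon \varpi \mapsto \zeta\varpi$.

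Let $(v_i)_{i \in \Z/e}$ be the standard basis of $k^e$. For a primitive $e$th root of unity $\eta$, define
\[
	b_\sigma v_i = v_{i+1}, \qquad b_\tau v_i = \eta^iv_i.
\]
These matrices commute up to a scalar. Writing $V = k^e \otimes k^{N/e}$, we get a homomorphism $b\colon \Gamma \to \PGL_e(k) \to G(k)$. If $X$ is a quasi-projective $k$-scheme with an action of $\PGL_e$, we let $\gamma \in \Gamma$ act on $X(L)$, $X(O_L)$, and $X(k_e)$ by $z \mapsto b(\gamma)\cdot\gamma(z)$. All fixed points below refer to this action. The set $X(L)^\Gamma$ is the set of $K$-points of a twisted form of $X$.

Apply this to matrices, with the conjugation action. The algebra $D = \Mat_e(L)^\Gamma$ contains $k_e((t))$, embedded by $a \mapsto \diag(\sigma^ia)$. It also contains $\Pi = \varpi b_\sigma^c$, where $\zeta\eta^c = 1$. We have
\[
	D = \bigoplus_{j=0}^{e-1}k_e((t))\,\Pi^j, \qquad \Pi^e = t, \qquad \Pi a = \sigma^{-c}(a)\Pi.
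\]
As $\eta$ varies, $c$ runs through $(\Z/e)^\times$. So $D$ runs through the $\varphi(e)$ central division algebras of index $e$ over $K$ \cite{Serre}. Its maximal order is $O_D = \Mat_e(O_L)^\Gamma$.

We have $\Mat_N(L)^\Gamma = \Mat_{N/e}(D)$, and $G$-torsors over $K$ correspond to central simple algebras of degree $N$. Hence the cocycles $b$ attached to the pairs $(e,\eta)$ represent each class in $H^1(K,G)$ exactly once. This gives a partition into open subsets
\begin{equation}\label{eqPartition}
	M^\stab(K) = \bigsqcup_{(e,\eta)}M_{e,\eta}, \qquad M_{e,\eta} = M^\stab(K) \cap \pi(R(L)^\Gamma).
\end{equation}
The group $G(L)^\Gamma = \GL_{N/e}(D)/K^\times$ acts simply transitively on the fiber of $R(L)^\Gamma$ over each point of $M_{e,\eta}$. Let $U \subset G(L)^\Gamma$ be the image of $\GL_{N/e}(O_D)$. It is a compact open subgroup.

Fix $(e,\eta)$. We call the elements of $R(O_L)^\Gamma$ \emph{twisted arcs}. Their centers are described by the following lemma.

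\begin{lemma}\label{lemFixed}
The set $R(k_e)^\Gamma$ is empty unless $e \mid n$. If $e \mid n$, it is in bijection with $R_{r/e}(k_e)$. If $z \in R(k_e)^\Gamma$ corresponds to a quotient bundle $F_z$ of rank $r/e$, then the quotient bundle of $z$ is the sum of the Galois conjugates of $F_z$. In particular $\pi(z) = \nu(F_z)$.
\end{lemma}

\begin{proof}
A quotient $V \otimes \cO \to F$ is fixed by $\tau$ exactly when its kernel is stable under $b_\tau$. This means that it is a direct sum of quotients $z_i\colon v_i \otimes \cO^{N/e} \to F_{(i)}$. Each $F_{(i)}$ is a summand of $F$ with $h^0(F_{(i)}) = N/e$, so it is semistable of rank $r/e$ and degree $d/e$. Thus $e \mid n$ and $z_i \in R_{r/e}(k_e)$. The point is also fixed by $\sigma$ exactly when $z_{i+1} = \sigma(z_i)$ for all $i$. So $z \mapsto z_0$ is the required bijection, and $F_z = F_{(0)}$.
\end{proof}

Next we identify the twisted arcs over a given point of $M^\stab(K)$ with models.

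\begin{proposition}\label{propFiber}
Let $y \in M_{e,\eta}$. The twisted arcs over $y$ form a finite nonempty union of $U$-orbits. The number $\epsilon(F_z)$, where $z$ is the center of the twisted arc, is constant on each orbit, and its sum over the orbits is $e$.
\end{proposition}

\begin{proof}
Choose $\rho = [V \otimes \cO \to \cF] \in R(L)^\Gamma$ over $y$, and put $W = \Hom(k^e,V)$. The bundle $\Hom(k^e,\cF)$ is a quotient of $W \otimes \cO_{C_L}$. The group $\Gamma$ acts semilinearly on $W_L$ through conjugation by $b$, and it preserves the kernel of this quotient. By Galois descent we obtain a semistable bundle $\cE$ on $C_K$, with a right action of $D$, such that
\[
	\cE_L = \Hom(k^e,\cF), \qquad H^0(\cE) = W_L^\Gamma = D^{N/e}.
\]
Let $\cL$ be its set of $O_D$-stable models, and let $\alpha \in \GL_{N/e}(D)$. We claim that
\begin{equation}\label{eqDictionary}
	\alpha^{-1}\rho \in R(O_L) \iff \alpha\, O_D^{N/e} = H^0(\Lambda) \text{ for some } \Lambda \in \cL.
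\end{equation}
By the definition of $R$, the left side says that $\alpha V_{O_L} = H^0(\widetilde\cF)$ for a model $\widetilde\cF$ of $\cF$ over $O_L$.

Suppose such a model exists. Then $\widetilde\Lambda = \Hom(k^e,\widetilde\cF)$ is generated by $\alpha W_{O_L}$, so it is stable under $\Gamma$ and under $\Mat_e(O_L)$. Viewed on $C_O$, the sheaf $\widetilde\Lambda/t\widetilde\Lambda$ lies in $\cA$. The sheaf $\Lambda = \widetilde\Lambda^\Gamma$ is a direct summand of $\widetilde\Lambda$. Hence $\Lambda \in \cL$, and $H^0(\Lambda) = \alpha\, O_D^{N/e}$.

Conversely, suppose $\Lambda$ is given. The ring $\Mat_e(O_L)$ is spanned over $O_L$ by finitely many elements of $\GL_e(L)$. By Lemma \ref{lemModels}(b), applied over $O_L$, the sheaf $(\Lambda \otimes_O O_L)\Mat_e(O_L)$ is a model of $\cE_L$ whose lattice of sections is $\alpha W_{O_L}$. Since it is stable under $\Mat_e(O_L)$, it has the form $\Hom(k^e,\widetilde\cF)$, and $\widetilde\cF$ is the required model. This proves \eqref{eqDictionary}.

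Every $O_D$-lattice in $D^{N/e}$ is free, and a model is determined by its sections. So \eqref{eqDictionary} identifies the $U$-orbits of twisted arcs over $y$ with $\cL/t^\Z$. This set is nonempty by Theorem \ref{thmModels}(a). It is finite, because the twisted arcs over $y$ form a closed subset of the compact space $R(O_L)$, and the $U$-orbits are open in this subset.

Let $z$ be the center of $\alpha^{-1}\rho$, with quotient bundle $F = \bigoplus F_{(i)}$. Since $\Pi = \varpi b_\sigma^c$, we have $\widetilde\Lambda\Pi = \varpi\widetilde\Lambda$. Taking $\Gamma$-invariants is exact, so
\[
	\Lambda/\Lambda\Pi = \Hom(k^e,F)^\Gamma = \Big(\bigoplus_i \Hom(kv_i,F_{(i)})\Big)^{\sigma} \cong F_{(0)} = F_z,
\]
compatibly with the action of $k_e$. The map $\cL/t^\Z \to \cL/\Pi^\Z$ is $e$-to-one, and $\epsilon(\Lambda/\Lambda\Pi)$ is constant on its fibers by the description \eqref{eqChain} of flags. Theorem \ref{thmModels}(b) now shows that the sum is $e$.
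\end{proof}

\subsection{Volumes of twisted arcs}

Let $X$ be a smooth quasi-projective $k$-scheme with an action of $G$. Extend the absolute value of $K$ to $L$. Local generators of $\omega_X$ then define a measure on the $K$-analytic manifold $X(O_L)^\Gamma$. For a vector space $T$ on which $b(\tau)$ acts, put
\[
	w(T) = \sum_{j=1}^{e}\frac{j}{e}\,\dim\{v \in T : b(\tau)v = \zeta^{-j}v\}.
\]
The next lemma is the usual computation behind the McKay correspondence; compare \cite{DL}.

\begin{lemma}\label{lemBall}
For $z \in X(k_e)^\Gamma$, the set of points of $X(O_L)^\Gamma$ centered at $z$ has volume $q^{-w(T_zX)}$.
\end{lemma}

\begin{proof}
Let $\fm$ be the maximal ideal of $X_{k_e}$ at $z$. Averaging gives a $\Gamma$-equivariant $k_e$-linear section of $\fm \to \fm/\fm^2$. It identifies the points of $X(O_L)$ centered at $z$ with $T_zX \otimes_{k_e}\varpi O_L$, equivariantly. By Galois descent, each eigenspace of $b(\tau)$ has a basis fixed by $\sigma$. Let $x_1, x_2, \dots$ be the resulting coordinates, and let $\zeta^{-j_i}$, with $1 \leq j_i \leq e$, be the eigenvalue of the $i$th basis vector. The fixed points are then given by $x_i \in \varpi^{j_i}O$. The form $dx_1 \wedge dx_2 \wedge \cdots$ generates $\omega_X$ at $z$, so the volume is $\prod_i|\varpi|^{j_i}$.
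\end{proof}

For $X = G$ with the conjugation action, an invariant top form over $k$ gives a Haar measure on the unimodular group $G(L)^\Gamma$. We use this measure below.

\begin{lemma}\label{lemWeights}
Suppose $e \mid n$.
\begin{enumerate}[(a)]
\item We have $\vol(U) = q^{-w(\fg)}\,|\GL_{N/e}(k_e)|/(q-1)$.
\item For every $z \in R(k_e)^\Gamma$,
\[
	w(T_zR) - w(\fg) = \delta - \frac{(g-1)r^2(e-1)}{2e}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $U$ in $G(k_e)$ is $\GL_{N/e}(k_e)/k^\times$. Since $N$ is invertible in $k$, every point of $G(O_L)^\Gamma$ centered at $1$ lifts uniquely to a point of $\SL_N(O_L)$ centered at $1$. By uniqueness the lift is fixed by $\Gamma$, so the point lies in $U$. Thus (a) follows from Lemma \ref{lemBall}.

For (b), let $F = \bigoplus F_{(i)}$ be the quotient bundle of $z$. By \eqref{eqTangent}, we have an equality of virtual representations of $b(\tau)$:
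\[
	T_zR - \fg = \Ext^1(F,F) - \End(F) + \mathbf{1}.
\]
The $F_{(i)}$ have equal slope and rank $r/e$, so $\chi(F_{(i)},F_{(j)}) = -(g-1)r^2/e^2$ for all $i,j$. Hence each of the $e$ eigenvalues occurs in $\Ext^1(F,F)-\End(F)$ with multiplicity $(g-1)r^2/e$. It follows that
\[
	w(T_zR)-w(\fg) = \frac{(g-1)r^2}{e}\cdot\frac{e+1}{2}+1,
\]
which is the stated number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLocal}]
If $e \nmid n$, then $M_{e,\eta}$ is empty by Lemma \ref{lemFixed} and Proposition \ref{propFiber}. Suppose $e \mid n$. We integrate the bounded function $\epsilon(F_z)$ over the set of twisted arcs whose center $z$ satisfies $\pi(z) = x$, and we compute the integral in two ways.

First we integrate along the fibers of $\pi$. The twisted arcs that do not lie over $M^\stab(K)$ form a null set. By \eqref{eqCanonical}, on the remaining ones the measure is the product of the measure on $M^\stab(K)$ and the Haar measure on the fibers. By Fubini's theorem and Proposition \ref{propFiber}, the integral is
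\[
	e\cdot\vol(U)\cdot\vol\big(M_{e,\eta} \cap M^\stab(K)_x\big).
\]
Second, we sum over the centers. By Lemma \ref{lemBall}, the integral is
\[
	\sum_{z \in R(k_e)^\Gamma,\ \pi(z) = x}q^{-w(T_zR)}\epsilon(F_z).
\]
By Lemma \ref{lemFixed}, a given bundle $F \in \cM_{r/e}(k_e)$ occurs as $F_z$ for exactly $|\GL_{N/e}(k_e)|/|\Aut F|$ points $z$. Comparing the two expressions and using Lemma \ref{lemWeights}, we get
\[
	q^\delta\vol\big(M_{e,\eta} \cap M^\stab(K)_x\big) = \frac{q-1}{e}\,q^{\frac{(g-1)r^2(e-1)}{2e}}\sum_{\nu(F) = x}\frac{\epsilon(F)}{|\Aut F|}.
\]
There are $\varphi(e)$ choices of $\eta$. The theorem follows from \eqref{eqPartition} and Lemma \ref{lemVolume}.
\end{proof}

\section{The multiple cover formula and its applications}

It remains to deduce the results of the introduction from Theorem \ref{thmLocal}. We use the standard count of extensions. If $T_1,\dots,T_l$ are semistable bundles on $C$ over $k$, of slope $\mu$ and ranks $s_1,\dots,s_l$, then
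\begin{equation}\label{eqHall}
	\sum_F\frac{\#\{\text{flags in $F$ with quotients } T_1,\dots,T_l\}}{|\Aut F|} = \frac{q^{(g-1)\sum_{i<j}s_is_j}}{\prod_i|\Aut T_i|}.
\end{equation}
This follows by induction on $l$, because the groupoid of extensions of $T$ by $T'$ has mass $|\Ext^1(T,T')|/|\Hom(T,T')| = q^{(g-1)\rk T\rk T'}$.

\subsection{Proofs of Theorems \ref{thmCover} and \ref{thmClosed}}

\begin{proof}[Proof of Theorem \ref{thmClosed}]
Write $|\cM_s(k_e)| = |R_s(k_e)|/|\GL_{N_s}(k_e)|$. By \eqref{eqHall} over $k_e$,
\[
	\sum_{F \in \cM_s(k_e)}\frac{\epsilon(F)}{|\Aut F|} = \sum_{s_1+\dots+s_l = s}\frac{(-1)^{l-1}}{l}\,q^{e(g-1)\sum_{i<j}s_is_j}\prod_i|\cM_{s_i}(k_e)|.
\]
Sum Theorem \ref{thmLocal} over $x \in M(k)$ and insert this expression. After clearing denominators, Remark \ref{remKatz} turns the result into an identity of $E$-functions. Since $2\sum_{i<j}s_is_j = s^2-\sum s_i^2$, the right side above turns into $\psi_e(\bL^{(g-1)s^2/2}\lambda_s)$. Therefore
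\[
	E_\st(M) = (\bL-1)\sum_{e \mid n}\frac{\varphi(e)}{e}\,\bL^{\frac{(g-1)r^2(e-1)}{2e}}\,\bL^{\frac{(g-1)r^2}{2e}}\,\psi_e(\lambda_{r/e}). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCover}]
Put $\iota = (-1)^{g-1}$ and
\[
	I_s = \bL^{-(g-1)s^2/2}\,\frac{\IE(M(s,s\mu))}{\bL-1}.
\]
The theorem of Mozgovoy and Reineke \cite{MR} states that
\[
	1+\sum_s\iota^s\,\bL^{-(g-1)s^2/2}E(\cM_s)z^s = \exp\Big(\sum_{j \geq 1}\sum_s\frac{\iota^s}{j}\,\psi_j(I_s)\,z^{js}\Big).
\]
Take logarithms and compare with \eqref{eqLambda}. This gives
\[
	\lambda_{r/e} = \sum_{j \mid n/e}\frac{1}{j}\,\iota^{(j-1)r/(ej)}\,\psi_j(I_{r/(ej)}).
\]
Substituting in Theorem \ref{thmClosed} and setting $m = ej$, we obtain
\[
	E_\st(M) = (\bL-1)\bL^{(g-1)r^2/2}\sum_{m \mid n}\gamma_m\,\psi_m(I_{r/m}), \qquad \gamma_m = \frac{1}{m}\sum_{ej = m}\varphi(e)\,\iota^{(j-1)r/m}.
\]
If $m$ is odd or $(g-1)r/m$ is even, all the signs are $+1$, and $\gamma_m = 1$. Otherwise
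\[
	m\gamma_m = \sum_{e \mid m}\varphi(e) - 2\sum_{e \mid m/2}\varphi(e) = 0.
\]
The second case occurs exactly when $m$ is even and both $n/m$ and $(g-1)r/n$ are odd. This is the same as $m \nmid n'$, which proves (\ref{partCover}).

For (\ref{partDet}), recall that over a finite field the mass $\sum 1/|\Aut F|$ of semistable bundles with given rank and determinant depends on the determinant only through its degree \cite{HN, DR}. By \eqref{eqHall}, the same is then true of $\sum\epsilon(F)/|\Aut F|$. The determinant of $\nu(F)$ is the norm of $\det F$. By Lang's theorem the norm $J(k_e) \to J(k)$ is surjective, so all fibers of the norm $\Pic^{d/e}(k_e) \to \Pic^d(k)$ have the same size. Theorem \ref{thmLocal} therefore gives
\[
	|J(k)|\sum_{x \in \SU(r,\xi)(k)}\#_\st(x) = \sum_{x \in M(k)}\#_\st(x),
\]
and Katz's theorem gives (\ref{partDet}).
\end{proof}

\begin{remark}\label{remException}
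Suppose $g = r = 2$ and $d$ is even. Then $\SU(2,\xi) \cong \bP^3$ \cite{NR}, so $M$ is a smooth $\bP^3$-fibration over $\Pic^d(C)$, and $n' = 1$. Theorem \ref{thmCover} is then clear. Theorem \ref{thmClosed} follows from it by reversing the computation above. Theorem \ref{thmMld} also holds, as its right side is $5 = \dim M$ at every point.
\end{remark}

\subsection{Poles and Euler numbers}

\begin{proof}[Proof of Corollary \ref{corPolynomial}]
The stated condition says that $n' = 1$. In that case $E_\st(M) = \IE(M)$. The denominator of $E_\st(\SU(r,\xi))$ then divides both $E(J)$ and a product of polynomials $\bL^a-1$. These are coprime, so $E_\st(\SU(r,\xi))$ is a polynomial too.

Suppose $n' > 1$, and let $\zeta \in \C$ be a primitive $n'$th root of unity. In Theorem \ref{thmCover}(\ref{partCover}), only the term $m = n'$ has a denominator that vanishes on the curve $uv = \zeta$. Take a point of this curve with $u^{n'} = v^{n'} = -1$. At that point $\psi_{n'}\IE(M(r/n',d/n'))$ equals the total dimension of the intersection cohomology, which is positive. So both stringy $E$-functions have a pole along the curve.
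\end{proof}

\begin{proof}[Proof of Corollary \ref{corEuler}]
Set $u = v$ and consider orders of vanishing at $u = 1$. Each $P(\bL^i)$ has order $2g$, so $B_c$ has order $c(2g-2)+1$. By \eqref{eqZagier} and \eqref{eqLambda}, both $E(\cM_s)$ and $\lambda_s$ have order at least $s(2g-2)+1$. Thus $(\bL-1)\psi_e(\lambda_s)/E(J)$ has order at least $(s-1)(2g-2)$, and it vanishes at $u=1$ unless $s = 1$.

By Theorems \ref{thmCover}(\ref{partDet}) and \ref{thmClosed}, only the term $e = r$ can contribute to $e_\st(\SU(r,\xi))$. It is present exactly when $r \mid d$, and its value is
\[
	\lim_{u \to 1}\ \frac{\varphi(r)}{r}\cdot\frac{u^2-1}{u^{2r}-1}\cdot\Big(\frac{1-u^r}{1-u}\Big)^{2g} = \varphi(r)\,r^{2g-2}. \qedhere
\]
\end{proof}

\subsection{Minimal log discrepancies}

We finish by reading off $\mld_x(M)$ from the growth of $\#_\st(x)$ in $q$.

\begin{proof}[Proof of Theorem \ref{thmMld}]
If $\ell = 1$, then $x$ is a smooth point and both sides equal $\delta$. So assume $\ell \geq 2$. By Remark \ref{remException} we may also assume $(g,r) \neq (2,2)$. Choose $h$ so that $h^{-1}(x)$ is a union of divisors $Y_i$. Then $\mld_x(M)$ is the least $a_i$ among these divisors.

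Let $T_1,\dots,T_c$ be the distinct bundles among the $F_j$, with multiplicities $\mathbf m = (m_1,\dots,m_c)$. Enlarge $S$ so that $x$ and the $T_a$ are defined over $S$, and so that the following hold in each geometric fiber:
\begin{itemize}
\item the $T_a$ are stable and pairwise non-isomorphic;
\item $\pi^{-1}(x)$ consists of the bundles with Jordan--H\"older factors $F_1,\dots,F_\ell$;
\item the $Y_i$ are irreducible.
\end{itemize}
Let $k$ run through the finite extensions of one finite residue field of $S$. By the Lang--Weil estimates, $\#_\st(x)$ then has order of magnitude $q^{\delta-\mld_x(M)}$.

Let $\beta_{\mathbf m}$ be the mass of the bundles over $k$ whose Jordan--H\"older factors are the $T_a$ with multiplicities $\mathbf m$. Put
\[
	\kappa(\mathbf m) = (g-1)\sum_{i<j}r_ir_j-\ell = \frac{g-1}{2}\Big(r^2-\sum_jr_j^2\Big)-\ell.
\]
By \eqref{eqHall}, the mass of such bundles equipped with a composition series is
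\[
	\binom{\ell}{\mathbf m}\frac{q^{\kappa(\mathbf m)+\ell}}{(q-1)^\ell},
\]
where $\binom{\ell}{\mathbf m}$ is the multinomial coefficient. All the groups $\Ext^1(T_a,T_{a'})$ are nonzero. Apply \eqref{eqHall} with two consecutive factors treated as a single quotient. It shows that the composition series having a split subquotient of length two make up a proportion $O(q^{-1})$ of this mass. If no such subquotient splits, then induction on the length shows that the bundle has only one composition series. Hence
\[
	\beta_{\mathbf m} = \left(\binom{\ell}{\mathbf m}+O(q^{-1})\right)q^{\kappa(\mathbf m)}.
\]

The same estimate holds for every multiplicity vector. The multinomial coefficients have generating series $(1-\sum_az_a)^{-1}$, and the coefficient of $z^{\mathbf m}$ in its logarithm is $\frac{1}{\ell}\binom{\ell}{\mathbf m}$. So \eqref{eqHall} gives
\[
	\sum_{F \text{ with multiplicities } \mathbf m}\frac{\epsilon(F)}{|\Aut F|} = \left(\frac{1}{\ell}\binom{\ell}{\mathbf m}+O(q^{-1})\right)q^{\kappa(\mathbf m)}.
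\]

In Theorem \ref{thmLocal}, the bundles over $k_e$ with $\nu(F) = x$ are those with multiplicities $\mathbf m/e$. They exist only when $e$ divides every $m_a$, and then
\[
	\frac{(g-1)r^2(e-1)}{2e}+e\,\kappa(\mathbf m/e) = \kappa(\mathbf m).
\]
Thus every term that occurs is asymptotic to a positive multiple of $q^{\kappa(\mathbf m)+1}$, and the term $e = 1$ always occurs. We conclude that $\mld_x(M) = \delta-\kappa(\mathbf m)-1$, which is the stated formula.
\end{proof}

\begin{thebibliography}{COW24}

\bibitem[Bat98]{Batyrev}
V.~V. Batyrev, \emph{Stringy Hodge numbers of varieties with Gorenstein canonical singularities}, Integrable systems and algebraic geometry (Kobe/Kyoto, 1997), World Scientific, 1998, 1--32.

\bibitem[Bou87]{Boutot}
J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. \textbf{88} (1987), 65--68.

\bibitem[COW24]{COW}
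F.~Carocci, G.~Orecchia, and D.~Wyss, \emph{BPS invariants from $p$-adic integrals}, Compos. Math. \textbf{160} (2024).

\bibitem[Che96]{Cheah}
J.~Cheah, \emph{On the cohomology of Hilbert schemes of points}, J. Algebraic Geom. \textbf{5} (1996), 479--511.

\bibitem[DL02]{DL}
J.~Denef and F.~Loeser, \emph{Motivic integration, quotient singularities and the McKay correspondence}, Compos. Math. \textbf{131} (2002), 267--290.

\bibitem[DR75]{DR}
U.~V. Desale and S.~Ramanan, \emph{Poincar\'e polynomials of the variety of stable bundles}, Math. Ann. \textbf{216} (1975), 233--244.

\bibitem[DN89]{DN}
J.-M. Drezet and M.~S. Narasimhan, \emph{Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques}, Invent. Math. \textbf{97} (1989), 53--94.

\bibitem[GWZ24]{GWZ}
M.~Groechenig, D.~Wyss, and P.~Ziegler, \emph{Twisted points of quotient stacks, integration and BPS-invariants}, preprint, 2024.

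\bibitem[HN75]{HN}
G.~Harder and M.~S. Narasimhan, \emph{On the cohomology groups of moduli spaces of vector bundles on curves}, Math. Ann. \textbf{212} (1975), 215--248.

\bibitem[HL10]{HL}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second ed., Cambridge University Press, 2010.

\bibitem[Ito04]{Ito}
T.~Ito, \emph{Stringy Hodge numbers and $p$-adic Hodge theory}, Compos. Math. \textbf{140} (2004), 1499--1517.

\bibitem[Joy07]{Joyce}
D.~Joyce, \emph{Configurations in abelian categories. III. Stability conditions and identities}, Adv. Math. \textbf{215} (2007), 153--219.

\bibitem[Kat08]{Katz}
N.~M. Katz, \emph{$E$-polynomials, zeta-equivalence, and polynomial-count varieties}, appendix to T.~Hausel and F.~Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, Invent. Math. \textbf{174} (2008), 555--624.

\bibitem[Kie03]{Kiem}
Y.-H. Kiem, \emph{The stringy $E$-function of the moduli space of rank $2$ bundles over a Riemann surface of genus $3$}, Trans. Amer. Math. Soc. \textbf{355} (2003), 1843--1856.

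\bibitem[KL04]{KL}
Y.-H. Kiem and J.~Li, \emph{Desingularizations of the moduli space of rank $2$ bundles over a curve}, Math. Ann. \textbf{330} (2004), 491--518.

\bibitem[Kir86]{Kirwan}
F.~Kirwan, \emph{On the homology of compactifications of moduli spaces of vector bundles over a Riemann surface}, Proc. London Math. Soc. (3) \textbf{53} (1986), 237--266.

\bibitem[Lan75]{Langton}
S.~G. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. (2) \textbf{101} (1975), 88--110.

\bibitem[MR15]{MR}
S.~Mozgovoy and M.~Reineke, \emph{Intersection cohomology of moduli spaces of vector bundles over curves}, arXiv:1512.04076.

\bibitem[NR69]{NR}
M.~S. Narasimhan and S.~Ramanan, \emph{Moduli of vector bundles on a compact Riemann surface}, Ann. of Math. (2) \textbf{89} (1969), 14--51.

\bibitem[SU21]{SU1}
M.~Satriano and J.~Usatine, \emph{A motivic change of variables formula for Artin stacks}, preprint, 2021.

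\bibitem[SU24]{SU2}
M.~Satriano and J.~Usatine, \emph{Stringy Hodge numbers via crepant resolutions by Artin stacks}, preprint, 2024.

\bibitem[Ser79]{Serre}
J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics, vol.~67, Springer, 1979.

\bibitem[Zag96]{Zagier}
D.~Zagier, \emph{Elementary aspects of the Verlinde formula and of the Harder--Narasimhan--Atiyah--Bott formula}, Proceedings of the Hirzebruch 65 Conference on Algebraic Geometry, Israel Math. Conf. Proc., vol.~9, 1996, 445--462.

\end{thebibliography}

\end{document}
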